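\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The Fibonacci Lie algebra is not finitely presented]
{An elementary proof that the Fibonacci Lie algebra is not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of the theorem of Kochloukova and Petrogradsky that neither
the Fibonacci Lie algebra nor its just infinite self-similar quotient has a finite presentation.
The proof also applies to their restricted hulls.
\end{abstract}

\maketitle

\section{Introduction}

The {\it Fibonacci Lie algebra} was constructed by Petrogradsky~\cite{Petr}.
Its restricted hull is finitely generated, infinite dimensional and nil, and so plays for
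restricted Lie algebras the role of the Grigorchuk group~\cite{Grig80}.
Its structure is described in~\cite{PS1,PS2,Petr24}, and Bartholdi~\cite{Bartholdi} placed such
examples in a general theory of self-similar Lie algebras.

The Grigorchuk group has a recursive presentation~\cite{Lys85} but no finite one, and even its
Schur multiplier is infinitely generated~\cite{Grig99}.
Petrogradsky and Shestakov~\cite{PS2} listed a recursive family of relations of the restricted
Fibonacci Lie algebra and conjectured that finitely many relations do not suffice.
For the ordinary Lie algebra this was proved by Kochloukova and Petrogradsky~\cite{KP}.
They use a monomial basis and a grading to write the algebra as an iterated semidirect product,
and then pass through several exact sequences to show that its second homology is infinite dimensional.

Let us fix the notation. Throughout, $k$ is any field of characteristic $2$,
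$$R=k[t_0,t_1,t_2,\ldots]/(t_i^2\mid i\ge 0),$$
and $\partial_i=\partial/\partial t_i$. The {\it pivot elements} are the derivations
\begin{equation}\label{pivot}
v_i=\partial_i+t_{i-1}\partial_{i+1}+t_{i-1}t_i\partial_{i+2}+\cdots
   =\sum_{l\ge i}t_{i-1}t_i\cdots t_{l-2}\,\partial_l,\qquad i\ge 1,
\end{equation}
of $R$. We consider two Lie subalgebras of $\Der R$: the Fibonacci Lie algebra
$L=\langle v_1,v_2\rangle$, and $\widetilde L=\langle\partial_1,v_2\rangle$.
The second is self-similar~\cite{Bartholdi} and just infinite~\cite{PS2}.

\medskip
\noindent
{\bf Main Theorem} (Kochloukova and Petrogradsky~\cite{KP}).
{\it Neither $L$ nor $\widetilde L$ is finitely presented.}

\medskip

Our proof consists in dropping the single relation $t_n^2=0$ from the definition of~$R$.
By the pigeonhole principle, commutators of length at most $n$ in the generators never produce $t_n^2$,
so all relations of degree at most $n$ survive. One explicit longer relation does not.
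This treats $L$ and $\widetilde L$ at once, and it needs no homology and no basis or grading of either algebra.
It also gives the restricted statement conjectured in~\cite{PS2}, see Corollary~\ref{restricted}.

Approximating an object by proper covers with the same short relations is a standard way to rule out
a finite presentation; see~\cite{BGH} for self-similar groups and~\cite{PaSm} for an example with Lie algebras.
The commutator formulas in Lemma~\ref{comm} are due to Petrogradsky~\cite{Petr}, and they are
derived without truncation in~\cite[Section~2]{Petr24}.
The relations we test are the shifts of the relation $[v_3,v_2,v_2,v_2]=0$ used in~\cite{KP}.
What we add is the choice of the covers and the count in Lemma~\ref{count}.
No result of the papers cited is assumed below.

\section{Preliminaries on presentations of Lie algebras}

Let $F$ be the free Lie algebra over $k$ on $x,y$. An element of $F$ has {\it degree at most $n$}
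if it is a linear combination of commutators of length at most $n$ in $x,y$.
We recall the well-known fact that finite presentability does not depend on the generators.

\begin{lemma}\label{generators}
If $\varphi:F\to G$ is an epimorphism onto a finitely presented Lie algebra,
then $\Ker\varphi$ is finitely generated as an ideal.
\end{lemma}

\begin{proof}
Let $G=\langle z_1,\ldots,z_m\mid g_1,\ldots,g_s\rangle$.
Choose $p=(p_1,\ldots,p_m)\in F^m$ with $\varphi(p_i)=z_i$, and Lie polynomials $q_1,q_2$ with
$\varphi(x)=q_1(z)$ and $\varphi(y)=q_2(z)$.
The elements $g_1(p),\ldots,g_s(p)$, $x-q_1(p)$, $y-q_2(p)$ generate an ideal $J\subseteq\Ker\varphi$.
The rule $z_i\mapsto p_i+J$ defines a homomorphism $G\to F/J$ whose composition with $\varphi$ is the
natural projection $F\to F/J$. Hence $\Ker\varphi=J$.
\end{proof}

\section{Properties of the pivot elements with one variable untruncated}

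Fix $n\ge 1$, put
$$S=k[t_0,t_1,t_2,\ldots]/(t_i^2\mid i\ne n),$$
and let $\pi:S\to R=S/(t_n^2)$ be the projection.
Let $V\subset S$ be the span of the square-free monomials.
These monomials form a basis of $R$, so $\pi$ is injective on $V$.

In characteristic $2$ the $\partial_i$ annihilate all squares, so they act on $S$ as well as on~$R$.
Denote by $u_i$ the derivation of $S$ given by the sum~\eqref{pivot}; only finitely many of its terms
act nontrivially on any given element. Then
$$u_i=\partial_i+t_{i-1}u_{i+1},\qquad \pi\circ u_i=v_i\circ\pi .$$

\begin{lemma}\label{comm}
For all $i\ge1$ we have in $\Der S$

a) $[u_i,u_{i+1}]=[\partial_i,u_{i+1}]=u_{i+2}$;

b) $[u_i,[u_i,u_{i+2}]]=t_{i-1}^2t_i\,u_{i+4}$.
\end{lemma}

\begin{proof}
By~\eqref{pivot}, $u_j$ commutes with multiplication by $t_l$ for $l<j$, and with $\partial_l$ for $l<j-1$.
In particular
$$[u_i,u_j]=[\partial_i,u_j]+t_{i-1}[u_{i+1},u_j],\qquad j>i.$$

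a) For $j=i+1$ the second summand is zero, and the first equals
$[\partial_i,\partial_{i+1}+t_iu_{i+2}]=u_{i+2}$.

b) For $j\ge i+2$ the first summand is zero. Thus $[u_i,u_{i+2}]=t_{i-1}u_{i+3}$ and
$[u_i,u_{i+3}]=t_{i-1}[u_{i+1},u_{i+3}]=t_{i-1}t_iu_{i+4}$.
Since $u_i$ commutes with $t_{i-1}$, the formula follows.
\end{proof}

\section{Counting argument}

\begin{lemma}\label{count}
Let $D$ be a composition of $d$ operators from $\{\partial_1,u_1,u_2\}$, where $1\le d\le n$.
Then $D(t_j)\in V$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Each of $\partial_1,u_1,u_2$ is a sum of terms $m\partial_l$, where $m$ is a square-free monomial.
Call such a term {\it long} if $t_n$ divides $m$.
By~\eqref{pivot}, in a long term $t_1t_2\cdots t_n$ divides $m$, and $l>n$.
Expanding $D$, we write $D(t_j)$ as a finite sum of elements
$$z=(m_d\partial_{l_d})\cdots(m_1\partial_{l_1})(t_j).$$
Note that $\partial_{l_1}(t_j)$ is $0$ or $1$. So if at most one of the $d$ terms is long,
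then $z$ has degree at most $1$ in $t_n$, and $z\in V$.

Suppose that two of the terms are long. They contain none of the $n-1$ derivations
$\partial_1,\ldots,\partial_{n-1}$, and there are at most $n-2$ other terms.
Hence some $\partial_i$ with $1\le i\le n-1$ occurs in no term, and multiplication by $t_i$ commutes
with all $d$ terms. Both long terms have the factor $t_i$, so $z$ is a multiple of $t_i^2=0$.
\end{proof}

\noindent
{\bf Proof of the Main Theorem.}
Let $G$ be $L$ or $\widetilde L$. Define an epimorphism $\varphi:F\to G$ by $\varphi(y)=v_2$ and by
$\varphi(x)=v_1$ or $\varphi(x)=\partial_1$, respectively.
Suppose that $G$ is finitely presented. By Lemma~\ref{generators} there is $n\ge1$ such that the ideal
$\Ker\varphi$ is generated by elements of degree at most $n$.

Take the ring $S$ for this $n$. Define a homomorphism $\psi:F\to\Der S$ by $\psi(y)=u_2$ and by
$\psi(x)=u_1$ or $\psi(x)=\partial_1$, respectively. Then
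\begin{equation}\label{intertwine}
\pi\circ\psi(f)=\varphi(f)\circ\pi\qquad\text{for all } f\in F,
\end{equation}
because this holds for $x$ and $y$ and is preserved by linear combinations and commutators.

\medskip
Step 1. {\it We have $\Ker\varphi\subseteq\Ker\psi$.}
Let $f\in\Ker\varphi$ have degree at most $n$. For every $j$, the element $\psi(f)(t_j)$ lies in $V$
by Lemma~\ref{count}, and in $\Ker\pi$ by~\eqref{intertwine}. So it is zero.
A derivation that annihilates every $t_j$ is zero, hence $\psi(f)=0$.
These elements $f$ generate the ideal $\Ker\varphi$, and the inclusion follows.

\medskip
Step 2. {\it We have $\Ker\varphi\not\subseteq\Ker\psi$.}
Define elements of $F$ by
$$w_1=x,\qquad w_2=y,\qquad w_{i+2}=[w_i,w_{i+1}],\qquad r=[w_{n+1},[w_{n+1},w_{n+3}]].$$
By Lemma~\ref{comm}\,a), $\psi(w_i)=u_i$ for all $i\ge2$, for both choices of $\psi(x)$.
By Lemma~\ref{comm}\,b),
$$\psi(r)=t_n^2t_{n+1}\,u_{n+5}.$$
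This derivation is not zero, since it sends $t_{n+5}$ to $t_n^2t_{n+1}\ne0$.
On the other hand $\pi(t_n^2)=0$, so $\varphi(r)\circ\pi=0$ by~\eqref{intertwine}.
As $\pi$ is onto, $\varphi(r)=0$.

\medskip
The two steps contradict each other, so $G$ is not finitely presented. \qed

\begin{cor}\label{restricted}
The restricted subalgebras of $\Der R$ generated by $\{v_1,v_2\}$ and by $\{\partial_1,v_2\}$
are not finitely presented as restricted Lie algebras.
\end{cor}

\begin{proof}
Let $F$ now be the free restricted Lie algebra on $x,y$, and use restricted ideals and homomorphisms.
Lemma~\ref{generators} holds with the same proof.
The square of a derivation is a derivation, so $\psi:F\to\Der S$ is again defined,
and~\eqref{intertwine} is preserved by squaring.
Measure the degree of $f\in F$ as the degree of the associative polynomial obtained by expanding
its commutators and squares. Since Lemma~\ref{count} concerns arbitrary compositions,
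Steps 1 and 2 apply without change.
\end{proof}

\end{document}
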